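\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Der}{\mathrm{Der}}

\title[Homotopy uniqueness of Davis-Januszkiewicz spaces]{Minimal non-faces and homotopy uniqueness of Davis-Januszkiewicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
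Notbohm and Ray proved that the Davis-Januszkiewicz space of a simplicial complex $K$ is determined up to homotopy by its cohomology ring when the Stanley-Reisner ring $\ZZ[K]$ is a complete intersection. We prove the converse for connected $K$ of dimension at least two: if $\ZZ[K]$ is not a complete intersection, then it is the cohomology ring of uncountably many simply connected homotopy types. We also show that uniqueness can fail rationally and at every prime.
\end{abstract}

\maketitle

\section{Introduction}

Once a graded ring is known to be the cohomology of a space, it is natural to ask how many spaces realize it. In this paper we study this question for Stanley-Reisner rings. Let $K$ be a simplicial complex on $[m]:=\{1,\ldots,m\}$. Its Stanley-Reisner ring over a commutative ring $\Bbbk$ is
$$\Bbbk[K]:=\Bbbk[x_1,\ldots,x_m]/(x_I\mid I\notin K),$$
where $x_I=\prod_{v\in I}x_v$ and each $x_v$ has degree $2$. By Davis and Januszkiewicz \cite{DJ} and Buchstaber and Panov \cite{BP}, the space
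$$DJ(K):=\bigcup_{\sigma\in K}(\mathbb{C}P^\infty)^\sigma\subset(\mathbb{C}P^\infty)^m$$
has cohomology ring $\ZZ[K]$. It is the Borel construction of the moment-angle complex $\Z_K$, and also of any quasitoric manifold over a polytope dual to $K$.

\begin{definition}
A \emph{realization} of $\ZZ[K]$ is a simply connected CW-complex whose integral cohomology ring is isomorphic to $\ZZ[K]$.
\end{definition}

Notbohm and Ray devoted the papers \cite{NR1,NR2} to the following problem.

\begin{problem}
\label{problem}
Is every realization of $\ZZ[K]$ homotopy equivalent to $DJ(K)$, either integrally or after completion at a prime? If not, for which $K$ is it so?
\end{problem}

We call $K$ a \emph{complete intersection} if its minimal non-faces are pairwise disjoint, which means that $\ZZ[K]$ is a complete intersection ring. Notbohm and Ray \cite{NR2} proved integral uniqueness for complete intersections, and uniqueness of the $p$-completion for joins of skeleta of simplices. They left the general case open, and we know of no earlier example in which integral or $p$-complete uniqueness fails. The analogous question for the ordinary cohomology of toric manifolds was recently answered negatively by Fu, Gong, Ivanov and Li \cite{FGIL}; their examples are not used here.

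Our main result says that integral uniqueness almost never holds.

\begin{theorem}
\label{main}
If the link of some vertex of $K$ is not a complete intersection, then $\ZZ[K]$ has uncountably many pairwise non-homotopy equivalent realizations. They can be chosen to have the same Postnikov sections as $DJ(K)$.
\end{theorem}

\begin{corollary}
\label{classification}
For a connected simplicial complex $K$ of dimension at least two, the following conditions are equivalent:
\begin{enumerate}
\item every realization of $\ZZ[K]$ is homotopy equivalent to $DJ(K)$;
\item the realizations of $\ZZ[K]$ form countably many homotopy types;
\item the minimal non-faces of $K$ are pairwise disjoint.
\end{enumerate}
\end{corollary}

For instance, among the boundary complexes of simplicial polytopes of dimension at least three, uniqueness holds exactly for those dual to products of simplices. Our second result answers the $p$-complete part of the first question in Problem \ref{problem}.

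\begin{theorem}
\label{local}
Let $j\ge2$, let $K_1$ be a simplicial complex with $|K_1|\simeq S^{2j-1}$, and let $K=K_1\sqcup\partial\Delta^{j-1}$. There are realizations $X_1,X_2,\ldots$ of $\ZZ[K]$ with the following properties:
\begin{enumerate}
\item no $X_k$ is equivalent to $DJ(K)$ after rationalization, or after completion at any prime;
\item for each prime $p$, their $p$-completions represent infinitely many homotopy types.
\end{enumerate}
\end{theorem}

Our method resembles the work of Iriye and Kishimoto \cite{IK} on complexes with minimal Taylor resolutions in two respects. The first is that in \cite{IK} the Taylor resolution separates two kinds of behavior: disjoint minimal non-faces give products of spheres, and overlapping ones give wedges of spheres. We use the Taylor resolution to show that one overlap forces a zero of the Hilbert series inside the unit disc. This zero produces rational self-equivalences of $DJ(K)$ that cannot be realized integrally, and Theorem \ref{main} follows. The second is that both papers view a polyhedral product as the result of attaching a cone on $|K|$, and study the attaching map. In \cite{IK} such a map is deformed to a constant. For Theorem \ref{local} we instead alter an attaching map by a class that cohomology does not see.

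\begin{remark}
\begin{enumerate}
\item The smallest example in Theorem \ref{local} is the disjoint union of $\partial\Delta^4$ and two points. By \cite[Proposition 4.2]{IK}, one can also take for $K_1$ any of the complexes $K(\mathtt{N})$ of that paper, where $\mathtt{N}$ is a cover of a set with $2j$ elements by non-empty subsets. Our proof applies equally to $X_k\times\mathbb{C}P^\infty$, which gives examples for the connected complex obtained by coning $K$.
\item Theorem \ref{main} and \cite{NR2} together decide integral uniqueness unless $K$ is a path, a cycle, or a disconnected complex whose vertex links are complete intersections. Apart from the cases covered by Theorem \ref{local}, we do not treat these.
\end{enumerate}
\end{remark}

All simplicial complexes below are finite and have no ghost vertices. In particular, a link is taken on the set of its actual vertices. For an integer vector $c$ we write $|c|$ for the sum of its entries.

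\section{Overlapping minimal non-faces}

In this section we show that an overlap of minimal non-faces forces Andr\'e-Quillen cohomology to be non-trivial in large even degrees. Let $L$ be a simplicial complex on $[\ell]$ with minimal non-faces $N_1,\ldots,N_r$, and put $S=\Q[L]$. Given positive integer weights $\omega(v)$ of the variables, let $H(t)$ be the Hilbert series of $S$. The Taylor resolution gives
\begin{equation}
\label{Taylor}
H(t)\prod_{v\in[\ell]}(1-t^{\omega(v)})=\sum_{I\subset[r]}(-1)^{|I|}t^{\omega(N_I)},
\end{equation}
where $N_I=\bigcup_{i\in I}N_i$ and $\omega(N)=\sum_{v\in N}\omega(v)$. The choice of $J$ in the next proof also appears in \cite{HST}.

\begin{lemma}
\label{zero}
If $L$ is not a complete intersection, then for suitable weights $H(t)$ has a zero in the open unit disc.
\end{lemma}

\begin{proof}
Among the unions of two distinct minimal non-faces which meet, choose a minimal one, $J=N_1\cup N_2$. Let $N_1,\ldots,N_s$ be the minimal non-faces contained in $J$. For $3\le i\le s$, the set $N_i$ lies in neither $N_1$ nor $N_2$, so it meets both. By minimality, $N_i\cup N_1=N_i\cup N_2=J$. Thus $N_2,\ldots,N_s$ all contain the non-empty set $J-N_1$, so they meet pairwise. Therefore any two of $N_1,\ldots,N_s$ have union $J$.

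Give weight $1$ to the vertices in $J$ and weight $M$ to the others. As $M\to\infty$, the right hand side of \eqref{Taylor} converges, uniformly on compact subsets of the open unit disc, to
$$f(t)=1-\sum_{i=1}^st^{|N_i|}+(s-1)t^{|J|}.$$
By Hurwitz's theorem it suffices to find a zero of $f$ in the open disc. The product of the moduli of the roots of $f$ is $1/(s-1)$, which settles the case $s\ge3$. If $s=2$ and no root lies in the open disc, then all roots lie on the unit circle, and so $t^{|J|}f(1/t)=f(t)$. This gives $|N_1|+|N_2|=|J|$, contradicting $N_1\cap N_2\ne\emptyset$.
\end{proof}

Let $(\Lambda W,d)\to S$ be the multigraded minimal model of $S$. Thus $\Lambda W$ is a free graded commutative algebra on $W=\bigoplus_{j\ge0}W_j$, each $W_j$ is finite dimensional and $\ZZ^\ell$-graded, and $W_0$ is spanned by the variables. The differential is decomposable, lowers the homological degree $j$ by one and preserves the multidegree. By induction on $j$, the multidegrees $b$ occurring in $W_j$ satisfy
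\begin{equation}
\label{weight}
b\ge0,\qquad|b|\ge j+1.
\end{equation}
For a multigraded $S$-module $P$, the derivations $\Lambda W\to P$ form a complex $\Der(\Lambda W,P)$ with $q$-th term $\Hom(W_q,P)$. Its cohomology $T^q(S;P)$ is the Andr\'e-Quillen cohomology of $S$ over $\Q$ \cite{Q}. We abbreviate $T^q(S;S)$ to $T^q(S)$. It vanishes for $q\ge2$ if $L$ is a complete intersection. Andr\'e-Quillen cohomology is compatible with localization and with adjoining Laurent variables, so for a face $\tau\in L$ and $q\ge1$ there is a multigraded isomorphism
\begin{equation}
\label{link}
T^q(S;S[x_\tau^{-1}])\cong T^q(\Q[\lk_L(\tau)])\otimes\Q[x_v^{\pm1}\mid v\in\tau]
\end{equation}
(cf. \cite{AC}).

\begin{proposition}
\label{even}
Suppose that $L$ is not a complete intersection, but that the link of every non-empty face of $L$ is. Then for any integer $e$ there are an even integer $q\ge2$ and $c\in\ZZ^\ell$ such that
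$$T^q(S)_c\ne0\qquad\text{and}\qquad q+2|c|\le-e.$$
\end{proposition}

\begin{proof}
Let $C$ be the \v{C}ech complex of $S$ on the variables. Then $C^0=S$, and $C^i$ is the sum of the modules $S[x_\tau^{-1}]$ over the faces $\tau$ with $i$ vertices. Its cohomology is the local cohomology $H^i_\mathfrak{m}(S)$, which is artinian, vanishes for $i>\ell$, and lives in multidegrees $\le0$ by Hochster's formula \cite[Section 5.3]{BH}. Let $E^q$ be the cohomology of the total complex of $\Der(\Lambda W,C)$.

By \eqref{link} and the assumption on links, $T^q(S;C^i)=0$ for $i\ge1$ and $q\ge2$. Hence $E^q\cong T^q(S)$ for $q\ge\ell+2$. There is also a spectral sequence
\begin{equation}
\label{ss}
\Hom(W_j,H^i_\mathfrak{m}(S))\Longrightarrow E^{i+j}.
\end{equation}
By \eqref{weight}, any multidegree $c$ occurring in $E^q$ satisfies $|c|\le-(q-\ell+1)$, and so $q+2|c|\le2\ell-2-q$. It is therefore enough to show that $E^q\ne0$ for arbitrarily large even $q$.

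Fix weights as in Lemma \ref{zero}, and use a subscript $N$ for the part of weight $N$. Put
$$G(t)=\sum_{j,N}(-1)^j\dim(W_j)_N\,t^N,\qquad e_q(t)=\sum_N\dim E^q_{-N}\,t^N.$$
By \eqref{ss} each $E^q$ is artinian, so $e_q(t)$ converges in the open unit disc. The Grothendieck-Serre formula says that $\sum_{i,N}(-1)^i\dim H^i_\mathfrak{m}(S)_{-N}\,t^N$ is the expansion of the rational function $H(1/t)$. The left hand side of \eqref{ss} has finite total dimension in each weight, so taking Euler characteristics we get
\begin{equation}
\label{Euler}
\sum_q(-1)^qe_q(t)=G(t)H(1/t).
\end{equation}
Taking the Euler characteristic of $\Lambda W$ gives $\log H(t)=\sum_{k\ge1}G(t^k)/k$, and M\"obius inversion yields
$$G(t)=\log H(t)+\sum_{k\ge2}\frac{\mu(k)}{k}\log H(t^k).$$

Let $t_0$ be a zero of $H$ of least modulus $\rho<1$. The sum over $k\ge2$ is holomorphic for $|t|<\sqrt\rho$. Hence $G$ is holomorphic for $|t|<\rho$, and $G'$ extends meromorphically to $t_0$ with non-zero residue. In particular $G$ has no meromorphic extension to $t_0$. Since $H(1/t)$ is a non-zero rational function without poles in the open unit disc, the series \eqref{Euler} has radius of convergence exactly $\rho$. On the other hand $H(\rho)>0$, so \eqref{Euler} extends holomorphically to the point $t=\rho$.

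Suppose $E^q=0$ for all even $q>q_0$. Then
$$\sum_{q>q_0}e_q(t)=\sum_{q\le q_0}(-1)^qe_q(t)-G(t)H(1/t)$$
has non-negative coefficients and radius of convergence $\rho$, and it extends holomorphically to $t=\rho$. This contradicts Pringsheim's theorem, and the proof is complete.
\end{proof}

\section{Rational self-equivalences}

In this section we turn the classes of Proposition \ref{even} into automorphisms of a Sullivan model. Until the end of the proof of Theorem \ref{main}, we assume that the link of some vertex of $K$ is not a complete intersection. Let $\sigma$ be a face of largest cardinality whose link $L=\lk_K(\sigma)$ is not a complete intersection. Then $\sigma\ne\emptyset$, and Proposition \ref{even} applies to $L$. Let $K'$ be the star of $\sigma$, that is, the join of the simplex on $\sigma$ with $L$. Put
$$X=DJ(K),\qquad X'=DJ(K')=BT^\sigma\times DJ(L),\qquad R=\Q[K],\qquad R'=\Q[K'],$$
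where $T^\sigma$ is the coordinate subtorus of $T^m$. Let $i\colon X'\to X$ be the inclusion. Let $\psi$ denote the self-map of $X$, and of $X'$, induced by squaring the coordinates of $T^m$ indexed by $\sigma$.

The space $X$ is formal \cite{NR1}. We need this compatibly with $i$ and $\psi$, and it can be seen as follows. Use the simplicial abelian group $K(\ZZ,2)$ in place of $\mathbb{C}P^\infty$, and let $\eta_v\in A_{PL}^2(X)$ be the Whitney form of the fundamental cocycle of the $v$-th factor. It is closed, and it vanishes on every simplex whose $v$-th coordinate is the basepoint. So $x_v\mapsto\eta_v$ defines a quasi-isomorphism $R\to A_{PL}(X)$. Under it, $i$ corresponds to the projection $R\to R'$, and $\psi$ to the automorphism doubling $x_v$ for $v\in\sigma$.

Let $(\Lambda V,d)\to R$ be the multigraded minimal model. Give an element of homological degree $j$ and multidegree $b$ the \emph{degree} $2|b|-j$. Then $\Lambda V$ is the minimal Sullivan model of $X$. The subalgebra $M_n$ generated by the elements of degree at most $n$ is the minimal model of the $n$-th Postnikov section $X^{(n)}$. The map $i$ is modelled by the composite $\iota\colon\Lambda V\to R\to R'$. The map $\psi$ is modelled by the automorphism $\Psi$ which multiplies the part of multidegree $b$ by $2^{|b|_\sigma}$, where $|b|_\sigma=\sum_{v\in\sigma}b_v$.

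\begin{lemma}
\label{derivation}
There is a derivation $\theta$ of $\Lambda V$ of degree zero with $[d,\theta]=0$ such that:
\begin{enumerate}
\item $\theta$ lowers the homological degree by an even integer $q\ge2$;
\item $\theta$ is homogeneous of a multidegree $c$ with $c_v>0$ for all $v\in\sigma$;
\item the class of $\iota\theta$ in $T^q(R;R')$ is non-zero.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{even}, there are an even $q\ge2$ and $c'$ with $T^q(\Q[L])_{c'}\ne0$ and $q+2|c'|\le-2|\sigma|$. Extend $c'$ to $c\in\ZZ^m$ by positive entries on $\sigma$ and by zeros outside $K'$, in such a way that $q+2|c|=0$.

In any multidegree which is positive on $\sigma$, the maps $R\to R'\to R[x_\sigma^{-1}]$ are bijective. The multidegrees of $V$ are non-negative, so these maps identify the parts of multidegree $c$ of the three complexes of derivations. By \eqref{link} applied to $K$,
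$$T^q(R)_c\cong T^q(R;R')_c\cong T^q(R;R[x_\sigma^{-1}])_c\cong T^q(\Q[L])_{c'}\ne0.$$
Since $\Lambda V\to R$ is a surjective quasi-isomorphism, a cocycle representing a non-zero class in $T^q(R)_c$ lifts to a homogeneous derivation $\theta$ of $\Lambda V$ commuting with $d$. Its degree is $q+2|c|=0$.
\end{proof}

By (1), $\theta$ is locally nilpotent and kills $V_0$. So $\exp(s\theta)$ for $s\in\Q$ is a unipotent automorphism of each $M_n$ which is the identity in degree $2$. By (2),
\begin{equation}
\label{conjugation}
\Psi\exp(s\theta)\Psi^{-1}=\exp(2^{|c|_\sigma}s\theta),\qquad|c|_\sigma\ge1.
\end{equation}
Let $\E(Y)$ denote the group of homotopy classes of self-equivalences of a space $Y$. We use the following theorem.

\begin{theorem}
[Sullivan {\cite[Sections 6 and 10]{S2}}, Wilkerson \cite{W2}]
\label{arithmetic}
Let $Y$ be a simply connected space with finitely many non-zero homotopy groups, all finitely generated, and let $M$ be its minimal model. Then $\mathrm{Aut}(M)$ is a linear algebraic group over $\Q$. The automorphisms homotopic to the identity form a normal unipotent subgroup $U$, whose Lie algebra consists of the derivations $[d,h]$ with $h$ of degree $-1$. The image of $\E(Y)$ in $\mathrm{Aut}(M)/U$ is an arithmetic subgroup.
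\end{theorem}

From now on we fix $n$ so large that $V_0,\ldots,V_q\subset M_n$.

\begin{proposition}
\label{detect}
If $s\ne0$, then the maps $\iota\exp(s\theta),\ \iota\colon M_n\to R'$ are not homotopic.
\end{proposition}

\begin{proof}
Suppose they are. Since $\iota$ is surjective, the homotopy lifts to a homotopy from $\exp(s\theta)$ to an endomorphism $u$ of $M_n$ with $\iota u=\iota$. By minimality $u$ is an automorphism, and by Theorem \ref{arithmetic} it lies in $\exp(s\theta)U$. The group $\exp(\Q\theta)U$ is unipotent and contains $U$ as a normal subgroup. Hence
$$\log u=s\theta+[d,h]$$
for some derivation $h$ of degree $-1$. From $\iota(u-1)=0$ we get $\iota\log u=0$. Since $\iota d=0$, this reads $s\iota\theta=-\iota hd$. The map $\iota$ kills $V_j$ for $j>0$, so the restriction of $\iota hd$ to $V_q$ is, up to sign, the coboundary of the restriction of $\iota h$ to $V_{q-1}$. This contradicts Lemma \ref{derivation}(3).
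\end{proof}

\section{Self-maps of Davis-Januszkiewicz spaces}

In this section we prove that an integral self-map of $X$ has to commute with $\psi$ on $X'$. Mapping spaces of the kind used here also play a central role in \cite{NR2}. We write $\widehat{Y}$ for the Bousfield-Kan completion of $Y$ at a prime $p$.

\begin{theorem}
[Miller \cite{M}, Carlsson \cite{C}, Lannes \cite{L}]
\label{Sullivan}
Let $\pi$ be a finite $p$-group and $Z$ a finite $\pi$-CW-complex. Then the natural map $\widehat{Z^\pi}\to(\widehat{Z})^{h\pi}$ is a weak equivalence.
\end{theorem}

\begin{proposition}
\label{commute}
Let $g\colon X\to X$ induce the identity on $H^2(X;\ZZ)$. Then the maps $g\psi i$ and $\psi gi$ from $X'$ to $X$ are homotopic on every finite subcomplex of $X'$.
\end{proposition}

\begin{proof}
For a finite complex $A$, homotopy classes of maps $A\to X$ are detected by the completions of $X$ at all primes \cite[Theorem 3.2]{S1}. So it suffices to fix $p$ and prove that the two maps are homotopic in $\widehat{X}$.

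Put $B=BT^\sigma$, and let $\pi_k\subset T^\sigma$ be the subgroup of elements of order dividing $p^k$. The map $\mathrm{hocolim}_kB\pi_k\to B$ is a mod $p$ homology equivalence. Hence $\Map(B,\widehat{Y})\simeq\mathrm{holim}_k\Map(B\pi_k,\widehat{Y})$ for the spaces $Y$ considered below. There are homotopy fibrations
$$\Z_K\to X\to BT^m,\qquad\Z'\to X'\to BT^m,$$
where $\Z'\subset\Z_K$ is the union of the products of discs and circles in $(D^2)^m$ indexed by the faces of $K'$. They remain fibrations after completion. Thus the spaces of lifts of the standard map $B\pi_k\to\widehat{BT^m}$ to $\widehat{X}$ and to $\widehat{X'}$ are the homotopy fixed points of $\pi_k$ on $\widehat{\Z_K}$ and on $\widehat{\Z'}$, respectively.

For $k\ge1$, the fixed point set of $\pi_k$ on $\Z_K$ consists of the points whose coordinates in $\sigma$ vanish, and it lies in $\Z'$. By Theorem \ref{Sullivan}, the two spaces of lifts are equivalent. Passing to the limit over $k$, we find that
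\begin{equation}
\label{centralizer}
\Map(B,\widehat{X'})\to\Map(B,\widehat{X})
\end{equation}
is a weak equivalence on the components lying over the standard map $B\to\widehat{BT^m}$.

Likewise, Theorem \ref{Sullivan} for the trivial action shows that the inclusion of constant maps $\widehat{\Z_L}\to\Map(B,\widehat{\Z_L})$ is a weak equivalence. Let $T^L$ be the torus acting on $\Z_L$. Since $H^1(B;\ZZ_p)=0$, the null component of $\Map(B,\widehat{BT^L})$ is equivalent to $\widehat{BT^L}$. By comparing fibrations, the inclusion of constant maps
\begin{equation}
\label{constant}
\widehat{DJ(L)}\to\Map(B,\widehat{DJ(L)})
\end{equation}
is a weak equivalence onto the space of maps which are trivial on $H^2(-;\ZZ_p)$.

Now consider $gi\colon B\times DJ(L)\to\widehat{X}$. Applying \eqref{centralizer} to its adjoint, we see that it is homotopic to the composite of $\widehat{i}$ with a map
$$(f_1,f_2)\colon B\times DJ(L)\to\widehat{B}\times\widehat{DJ(L)}.$$
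Since $g$ is the identity on $H^2$, the map $f_1$ is homotopic to the projection followed by completion, and $f_2|_B$ is trivial on $H^2$. By \eqref{constant}, $f_2$ factors up to homotopy through the projection to $DJ(L)$. So $(f_1,f_2)$ is homotopic to the product of the completion map of $B$ with a map $DJ(L)\to\widehat{DJ(L)}$. Such a product commutes with $\psi$, which acts only on the factor $B$. As $i\psi=\psi i$, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

Recall that a tower of groups $\{G_n\}$ is \emph{Mittag-Leffler} if, for each $n$, the images of $G_N\to G_n$ are equal for all large $N$. Wilkerson identified the set of homotopy types with the same Postnikov sections as $Y$ with $\varprojlim^1\E(Y^{(n)})$. McGibbon and M{\o}ller showed that $\varprojlim^1$ of a tower of countable groups is uncountable unless the tower is Mittag-Leffler. Together these give:

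\begin{theorem}
[Wilkerson \cite{W1}, McGibbon and M{\o}ller \cite{MM}]
\label{SNT}
Let $Y$ be a simply connected CW-complex of finite type. If the tower $\{\E(Y^{(n)})\}$ is not Mittag-Leffler, then there are uncountably many homotopy types of CW-complexes $Y'$ such that $Y'^{(n)}\simeq Y^{(n)}$ for all $n$.
\end{theorem}

\begin{proposition}
\label{ML}
The tower $\{\E(X^{(N)})\}$ is not Mittag-Leffler.
\end{proposition}

\begin{proof}
Suppose it is, and let $n$ be as in Proposition \ref{detect}. Then there is $N\ge n$ such that the image of $\E(X^{(N)})\to\E(X^{(n)})$ equals the image of the inverse limit of the tower. Every element of the inverse limit is induced by a self-equivalence of $X$.

A unipotent element of an algebraic group over $\Q$ has a positive power in any arithmetic subgroup. So by Theorem \ref{arithmetic}, there is an integer $k>0$ such that $\exp(k\theta)$ models a self-equivalence of $X^{(N)}$. Therefore there is a self-equivalence $g$ of $X$ such that $g^{(n)}$ is modelled by $u=\exp(k\theta)\in\mathrm{Aut}(M_n)$. In particular $g$ is the identity on $H^2(X;\ZZ)$.

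By Proposition \ref{commute}, the maps $g\psi i$ and $\psi gi$ are homotopic on the $(n+1)$-skeleton of $X'$, and hence as maps to $X^{(n)}$. Passing to models, we get $\iota\Psi u\simeq\iota u\Psi$ on $M_n$. By \eqref{conjugation} it follows that
$$\iota\simeq\iota\Psi u\Psi^{-1}u^{-1}=\iota\exp\bigl((2^{|c|_\sigma}-1)k\theta\bigr).$$
Since $(2^{|c|_\sigma}-1)k\ne0$, this contradicts Proposition \ref{detect}.
\end{proof}

\begin{proof}
[Proof of Theorem \ref{main}]
By Theorem \ref{SNT} and Proposition \ref{ML}, there are uncountably many homotopy types $Y$ with the same Postnikov sections as $DJ(K)$. Such a $Y$ is simply connected, and for every $N$ its cohomology ring is isomorphic to $\ZZ[K]$ in degrees at most $N$. Hence $H^*(Y;\ZZ)$ is generated in degree $2$, and in each degree it is free of the same rank as $\ZZ[K]$. The relations of $\ZZ[K]$ have degree at most $2m$, so an isomorphism in degrees at most $2m$ gives a ring homomorphism $\ZZ[K]\to H^*(Y;\ZZ)$. It is surjective, and therefore bijective. Thus $Y$ is a realization of $\ZZ[K]$.
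\end{proof}

\begin{proof}
[Proof of Corollary \ref{classification}]
The implication (3) $\Rightarrow$ (1) is the theorem of Notbohm and Ray \cite{NR2}, and (1) $\Rightarrow$ (2) is trivial. If (2) holds, then all vertex links of $K$ are complete intersections by Theorem \ref{main}. Terai and Yoshida \cite{TY} proved that a connected complex of dimension at least two with this property is itself a complete intersection. Hence (3) holds.
\end{proof}

\section{Proof of Theorem \ref{local}}

We now change notation. Let $K_1$ and $j$ be as in Theorem \ref{local}, let $m$ be the number of vertices of $K_1$, and put $n=2j-1\ge3$.

We first describe the cone whose attaching map will be altered. The moment-angle complex $\Z_{K_1}$ is a quotient of $T^m\times C|K_1|$ \cite[Section 4.1]{BP}. No identification is made over the open cone. Over the open simplex of the barycentric subdivision of $K_1$ given by a chain $\tau_0\subset\cdots\subset\tau_r$ of non-empty faces, the torus is divided by $T^{\tau_0}$. Let $F\subset\Z_{K_1}$ be the image of $T^m\times|K_1|$, and let $A$ be the Borel construction of $F$. Then $DJ(K_1)$ is the mapping cone of a map $\varphi\colon|K_1|\to A$, and the orbit map $A\to|K_1|$ is a left homotopy inverse of $\varphi$. Since $|K_1|\simeq S^n$, we may write
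$$DJ(K_1)\simeq A\cup_\varphi e^{n+1}.$$
In particular $A$ is simply connected.

Let $Y=DJ(\partial\Delta^{j-1})$, and let $\alpha\colon S^n=\Z_{\partial\Delta^{j-1}}\to Y$ be the fiber inclusion. For $k\ge0$ define
$$X_k:=(A\vee Y)\cup_{\varphi+k\alpha}e^{n+1}.$$
Then $X_0\simeq DJ(K_1)\vee Y=DJ(K)$.

\begin{lemma}
\label{realization}
Every $X_k$ is a realization of $\ZZ[K]$.
\end{lemma}

\begin{proof}
The space $X_k$ is simply connected. The map $\varphi^*\colon H^n(A)\to H^n(S^n)$ is onto, and $\alpha^*$ is zero in positive degrees because $Y$ has no odd cohomology. So the exact sequence of the pair $(X_k,A\vee Y)$ shows that $H^*(X_k)$ maps isomorphically onto the subring
$$\ker\bigl(\varphi^*\colon H^*(A\vee Y)\to\widetilde{H}^*(S^n)\bigr).$$
This subring does not depend on $k$, and for $k=0$ it is $\ZZ[K]$.
\end{proof}

Put $T=T^m\times T^j$. Let $Z_k$ be the principal $T$-bundle over $X_k$ classified by the standard basis of $H^2(X_k;\ZZ)$. It is the $2$-connected cover of $X_k$, and $Z_0\simeq\Z_K$.

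\begin{proposition}
\label{cover}
The group $H_*(Z_k;\ZZ)$ is finitely generated. For $k\ge1$, its rank is smaller than that of $H_*(Z_0;\ZZ)$, and it contains an element of order exactly $k$.
\end{proposition}

\begin{proof}
Let $P$ be the part of $Z_k$ over $A\vee Y$, which is independent of $k$. The parts over $A$ and over $Y$ are equivalent to $F\times T^j$ and $T^m\times S^n$ respectively, and they meet in one fiber $T$. So $H_*(P)$ is finitely generated. Let $a,b\in H_n(P)$ be the classes of lifts of $\varphi$ and $\alpha$. The space $Z_k$ is obtained from $P$ by attaching $T\times D^{n+1}$ equivariantly. Up to sign, the boundary map of the pair $(Z_k,P)$ is therefore
$$\partial_k\colon H_*(T)\to H_{*+n}(P),\qquad\partial_k(t)=t\cdot a+k\,t\cdot b,$$
where the dot denotes the action of the Pontryagin ring. We write $\bar t$ for the image of $t$ under the projection $H_*(T)\to H_*(T^m)\subset H_*(T)$, and $z$ for the fundamental class of $T^m$. We need three facts.

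First, $z\cdot a=0$. Indeed, give $T^m$ and its coordinate quotients the product cell structures. The map $T^m\times|K_1|\to F$ is cellular. Over each simplex it collapses at least one circle factor, so it kills the product of the top cell of $T^m$ with any simplex.

Second, $t\cdot b=\bar t\cdot b$, because $b$ comes from the top class of $S^n$, which is annihilated by $\widetilde{H}_*(T^j)$.

Third, there is a homomorphism $\beta\colon H_{*+n}(P)\to H_*(T^m)$ with $\beta(t\cdot a)=0$ and $\beta(t\cdot b)=\bar t$. To see this, collapse the part of $P$ over $A$. The quotient is equivalent to $T^m_+\wedge(S^n\cup CT^j)$. The orbit map $T^j\to S^n$ is null homotopic, so this retracts onto $T^m_+\wedge S^n$, and we let $\beta$ be the induced map.

Now let $k\ge1$. If $\partial_k(t)=0$, then applying $\beta$ gives $\bar t=0$. Hence $t\cdot b=0$, and so $\partial_0(t)=0$. Thus $\ker\partial_k\subset\ker\partial_0$, while $z\in\ker\partial_0$ has no non-zero multiple in $\ker\partial_k$. The exact sequence of the pair gives
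$$\mathrm{rank}\,H_*(Z_k)=\mathrm{rank}\,H_*(P)-2^{m+j}+2\,\mathrm{rank}\ker\partial_k,$$
which proves the assertion on ranks.

Finally, $\partial_k(z)=k\,z\cdot b$. The image of $\beta\partial_k$ is divisible by $k$, and $\beta(z\cdot b)=z$ is a basis element of $H_*(T^m)$. So $z\cdot b$ has order exactly $k$ in the cokernel of $\partial_k$, which is a subgroup of $H_*(Z_k)$.
\end{proof}

\begin{proof}
[Proof of Theorem \ref{local}]
The spaces $X_k$ are realizations by Lemma \ref{realization}. Since $\pi_2(X_k)$ is free of finite rank, the $2$-connected covers of the rationalization and of the $p$-completion of $X_k$ are the rationalization and the $p$-completion of $Z_k$. Hence the rank of $H_*(Z_k)$ is an invariant of each of them, and the $p$-primary torsion of $H_*(Z_k)$ is an invariant of the $p$-completion. The assertion on ranks in Proposition \ref{cover} proves (1). As $k$ runs over the powers of $p$, the $p$-primary torsion groups are finite of unbounded exponent, which proves (2).
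\end{proof}

\end{document}
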